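\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\Large\bf Counting the Vacua of an Extended\\ Standard Model with $U(1)_D$ Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many vacua can coexist in the $U(1)_D$ extension of the Standard Model that contains the Higgs doublet, a $\mathbb Z_2$-odd doublet, a complex singlet and a real singlet. The vacuum expectation values follow without approximation from cubic equations. We prove that, for all values of the couplings, the tree-level potential has at most seven vacua, and that at most five of them preserve $\mathbb Z_2$. Both numbers are attained. The five can be exactly degenerate while the Higgs boson is arbitrarily close to that of the Standard Model. The proof is a parity argument that applies to $N$ multiplets coupled through their norms to one real singlet. It gives at most $2^N+1$ vacua when the quartic coupling matrix of the multiplets is positive definite. We also give a counterexample to a published coexistence rule for the real singlet extension.
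\end{abstract}

\section{Introduction}\label{sec1}

The discovery of the Higgs boson \cite{ATLAS,CMS} established that the electroweak symmetry is broken by a scalar vacuum expectation value (VEV). In the Standard Model (SM), the tree-level potential fixes this vacuum uniquely. Models of neutrino mass, dark matter or the baryon asymmetry usually contain more scalars, and their potentials can have several local minima. The number of these minima tells us how many competitors must be examined before the observed vacuum can be called stable.

This number is known in some cases. The two Higgs doublet model has at most two minima \cite{Barroso,Ivanov}. For the SM with a real singlet, Espinosa, Konstandin and Riva \cite{EKR} eliminated the Higgs field in favor of the singlet and arrived at a classification with at most three minima. The stationary points of that model are also listed in \cite{CDL}. With more fields, one usually compares stationary points in pairs \cite{Ferreira,N2HDM} or finds them numerically \cite{Maniatis}. In the models of \cite{Ferreira,N2HDM}, discrete symmetries forbid cubic couplings of the singlets.

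Here we consider the model proposed in \cite{Dutta}, in which cubic couplings of a real singlet are essential. Adam, Andriani and Latifah \cite{AAL} computed its boson masses. They solved the stationarity equations for a small singlet VEV, scanned the resulting positivity conditions, and left the vacuum structure as an open problem. Adam, Andriani and Dirgantara \cite{AAD} then studied a slightly larger potential, using copositivity \cite{Kannike} and numerical minimization of random samples. Neither work determines which minima exist simultaneously or how many there can be.

We replace the approximate positivity conditions by exact ones and then solve the counting problem. Each pattern of symmetry breaking can carry two vacua, so a direct count allows sixteen vacua, eight of them with unbroken $\mathbb Z_2$. We prove that the true maxima are \emph{seven} and \emph{five}. The elimination of fields that we start from is that of \cite{EKR}. The new ingredient is a parity constraint, which removes one stationary point each time two families of patterns are joined. To our knowledge, neither the two maxima nor the resulting bound for $N$ multiplets has been obtained before.

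Section \ref{sec2} describes the model. Section \ref{sec3} gives the exact vacuum conditions and proves the upper bounds. Section \ref{sec4} presents benchmark points that attain them, all of which can be checked by hand. Section \ref{sec5} contains a summary and an outlook. Two derivations are given in the appendices.

\section{Description of the Model}\label{sec2}

The low-energy scalars of \cite{Dutta,AAL} are listed in Table \ref{tab1}. The field $\Phi$ is real, and $\eta$ is the only scalar that is odd under $\mathbb Z_2$. As in those works, the very heavy doublets responsible for leptogenesis are left out of the potential.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline\hline
Field & $SU(2)_L$ & $U(1)_Y$ & $U(1)_D$ & Variable\\
\hline
$\Phi'$ & 1 & 0 & 1 & $x_1=\Phi'^\dagger\Phi'$\\
$H$ & 2 & 1 & 0 & $x_2=H^\dagger H$\\
$\Phi$ & 1 & 0 & 0 & $s=\Phi$\\
$\eta$ & 2 & 1 & $1/2$ & $x_4=\eta^\dagger\eta$\\
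\hline\hline
\end{tabular}
\caption{The scalar fields and the variables that describe them. The indices follow the VEVs $v_1,\dots,v_4$ of \cite{AAL}.}
\label{tab1}
\end{table}

In these variables the potential of \cite{AAL} is
\begin{align}
V={}&p(s)+q_1(s)x_1+q_2(s)x_2+\mu_1^2x_4+\lambda_6x_1^2+\lambda_4x_2^2+\lambda_1x_4^2\nonumber\\
&+\lambda_8x_1x_2+\lambda_2x_2x_4+\lambda_3\big[(\eta^\dagger H)^2+\mathrm{H.c.}\big],\label{V}
\end{align}
where
\begin{gather}
p(s)=\tfrac12\mu_3^2s^2+\tfrac13\mu_4s^3+\tfrac14\lambda_5s^4,\nonumber\\
q_1(s)=-\mu_5^2+\frac{\mu_7}{\sqrt2}s+\frac{\lambda_9}{2}s^2,\qquad
q_2(s)=-\mu_2^2+\frac{\mu_6}{\sqrt2}s+\frac{\lambda_7}{2}s^2 .
\end{gather}
All coefficients are real, and we allow $\mu_1^2,\mu_2^2,\mu_3^2,\mu_5^2$ to have either sign. The $\lambda_3$ term breaks $U(1)_D$, so it must vanish if this symmetry is gauged. Our results hold for every $\lambda_3$.

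Write $\eta^\dagger H=\sqrt{x_2x_4}\,\cos\theta\,e^{i\varphi}$. The angles enter $V$ only through $2\lambda_3x_2x_4\cos^2\theta\cos2\varphi$, and every local minimum of this expression in the angles is global. Minimizing over them removes the $\lambda_3$ term and replaces $\lambda_2$ by
\begin{equation}
\lambda_-=\lambda_2-2|\lambda_3| .
\end{equation}
The result has the form
\begin{equation}\label{U}
U(x,s)=x^T\Lambda x+\sum_i q_i(s)\,x_i+p(s),\qquad x_i\ge0,\quad s\in\mathbb R,
\end{equation}
with $q_4=\mu_1^2$ and, in the order $(x_1,x_2,x_4)$,
\begin{equation}\label{Lam}
\Lambda=\begin{pmatrix}\lambda_6&\lambda_8/2&0\\ \lambda_8/2&\lambda_4&\lambda_-/2\\0&\lambda_-/2&\lambda_1\end{pmatrix}.
\end{equation}
The local minima of $V$ are the local minima of $U$ with optimal angles. Indeed, $V\ge U$, and near a configuration with optimal angles one reaches all nearby $(x,s)$ with $V=U$. To do so, one rescales the nonzero fields and chooses the direction of any doublet that vanishes.

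We call a strict local minimum of $U$ a \emph{vacuum}, whether it is stable or metastable. Configurations with the same $(x,s)$, in particular those related by a symmetry, are thus counted once. The \emph{support} of a point is the set $S=\{i:x_i>0\}$, which specifies the pattern of symmetry breaking. The physical vacuum has $S=\{1,2\}$.

\section{Vacua and Scalar Higgs Masses}\label{sec3}

It is useful to work with the whole class \eqref{U}. From now on there may be $N$ variables $x_i$, the matrix $\Lambda$ is any real symmetric matrix, and $q_i$ and $p$ are any real polynomials of degree at most two and four, respectively. We write $\Lambda_S$ for the principal submatrix with indices in $S$, and $\Lambda_S\succ0$ if it is positive definite. The empty matrix counts as positive definite.

\subsection{Exact Vacuum Conditions}

If $\Lambda_S$ is invertible, define
\begin{equation}\label{defs}
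x^S(s)=-\tfrac12\Lambda_S^{-1}q_S(s),\qquad
W_S(s)=p-\tfrac14\,q_S^T\Lambda_S^{-1}q_S,\qquad
y^S_j(s)=q_j+2(\Lambda x^S)_j ,
\end{equation}
where $x^S$ is extended by zero outside $S$. The $x_i^S$ and $y_j^S$ have degree at most two, and $W_S$ has degree at most four. The quantity $y_j^S$ is $\partial U/\partial x_j$ at $x=x^S$. When $x_j=0$ for all $j\notin S$, completing the square gives
\begin{equation}\label{square}
U=W_S(s)+(x-x^S)^T\Lambda\,(x-x^S).
\end{equation}
A local minimum with support $S$ therefore satisfies
\begin{equation}\label{nec}
\Lambda_S\succ0,\qquad x=x^S(s),\qquad s\text{ is a local minimum of }W_S,\qquad y_j^S(s)\ge0\ \ (j\notin S).
\end{equation}
Conversely, suppose that $\Lambda_S\succ0$, $W_S'(s)=0$ and $W_S''(s)>0$, and that $x_i^S(s)>0$ for $i\in S$ and $y_j^S(s)>0$ for $j\notin S$. Then $(x^S(s),s)$ is a vacuum. Finding the vacua thus requires one cubic equation for each support.

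For the physical support, put $\Delta=4\lambda_4\lambda_6-\lambda_8^2$. Then
\begin{equation}
W_{12}=p-\frac{\lambda_4q_1^2+\lambda_6q_2^2-\lambda_8q_1q_2}{\Delta}.
\end{equation}
The singlet VEV $v_3$ is a root of $W_{12}'$, and the other VEVs, $v_i^2=2x_i$, are
\begin{equation}\label{vevs}
v_1^2=\frac{2\,[\lambda_8q_2(v_3)-2\lambda_4q_1(v_3)]}{\Delta},\qquad
v_2^2=\frac{2\,[\lambda_8q_1(v_3)-2\lambda_6q_2(v_3)]}{\Delta}.
\end{equation}
These VEVs are nonzero and real, with positive squared masses for the three CP-even scalars and for all components of $\eta$, if and only if
\begin{equation}\label{positivity}
\lambda_4>0,\quad \Delta>0,\quad v_1^2>0,\quad v_2^2>0,\quad W_{12}''(v_3)>0,\quad \mu_1^2+\tfrac12\lambda_-v_2^2>0 .
\end{equation}
Equations \eqref{vevs} and \eqref{positivity} are the exact form of the positivity conditions scanned in \cite{AAL}. The sign of $v_3$ is a convention, since $\Phi\to-\Phi$ only reverses $\mu_4,\mu_6,\mu_7$.

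The CP-even mass matrix is $D\,(\mathrm{Hess}\,U)\,D$, where the Hessian is taken in $(x_1,x_2,s)$ and $D=\mathrm{diag}(v_1,v_2,1)$. It agrees with the matrix in \cite{AAD}; the off-diagonal entries in \cite{AAL} are too small by a factor of two. By \eqref{square}, its eigenvalues obey
\begin{equation}
m_{H_1}^2m_{H_2}^2m_{H_3}^2=\Delta\,v_1^2v_2^2\,W_{12}''(v_3).
\end{equation}

\subsection{Number of Vacua in a Model with $N$ Multiplets}

We call a potential \emph{generic} if it has the following properties.
\begin{itemize}
\item[(G1)] Every $\Lambda_S$ is invertible.
\item[(G2)] Every $W_S$ has degree exactly four.
\item[(G3)] The real zeros of every $W_S'$ are simple and lie outside the finite set $B$. Here $B$ collects the real zeros of all those $x_i^T$ and $y_j^T$ that do not vanish identically.
\end{itemize}
Appendix \ref{appA} shows that a bound on the local minima of generic potentials bounds the vacua of all potentials. We assume genericity in the proofs below.

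For $T\subseteq R$, the \emph{interval} $I=[T,R]$ is the family of sets $S$ with $T\subseteq S\subseteq R$. Its dimension is $k=|R\setminus T|$. If $\Lambda_R\succ0$, we define
\begin{equation}\label{wI}
w_I(s)=\min\big\{U(x,s):\ x_i\in\mathbb R\ (i\in T),\ \ x_i\ge0\ (i\in R\setminus T),\ \ x_i=0\ (i\notin R)\big\}.
\end{equation}
The variables in $T$ are deliberately left unconstrained, which makes an induction possible. The minimizer $x(s)$ is unique. We call the set $T\cup\{i:x_i(s)>0\}$ the \emph{type} of $s$. The following properties are proved in Appendix \ref{appA}.
\begin{itemize}
\item[(P1)] The function $w_I$ is continuously differentiable. If $s$ has type $S$, then $x(s)=x^S(s)$ and $w_I'(s)=W_S'(s)$.
\item[(P2)] If the type of $s$ belongs to a subinterval $I'\subseteq I$, then $w_{I'}'(s)=w_I'(s)$.
\item[(P3)] The derivative $w_I'$ changes sign at each of its zeros, and the number of zeros is odd.
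\item[(P4)] The local minima of $U$ with support in $I$ have distinct values of $s$, and each such value is a local minimum of $w_I$.
\end{itemize}

\begin{lemma}\label{lem1}
Let $I=[T,R]$ have dimension $k$, with $\Lambda_R\succ0$. Then $w_I'$ has at most $2^{k+1}+1$ zeros, and $U$ has at most $2^k+1$ local minima with support in $I$.
\end{lemma}

\begin{proof}
For $k=0$, the function $w_I'=W_T'$ is a cubic. For $k\ge1$, choose $i\in R\setminus T$ and split $I$ into
\[
I_0=[T,R\setminus\{i\}],\qquad I_1=[T\cup\{i\},R].
\]
By (P2), every zero of $w_I'$ is a zero of $w_{I_0}'$ or of $w_{I_1}'$. By induction there are at most $2(2^k+1)=2^{k+1}+2$ such points. This number is even, so (P3) lowers the bound to $2^{k+1}+1$. The zeros are alternately minima and maxima of $w_I$, so at most $2^k+1$ of them are minima. Property (P4) completes the proof.
\end{proof}

In low dimension the hypothesis $\Lambda_R\succ0$ can be dropped.

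\begin{lemma}\label{lem2}
For any $\Lambda$, intervals of dimension $0$, $1$ and $2$ contain the supports of at most $2$, $3$ and $5$ local minima, respectively.
\end{lemma}

\begin{proof}
If $\Lambda_R\succ0$, this is Lemma \ref{lem1}. Otherwise no local minimum has support $R$, by \eqref{nec}. In dimension $0$ nothing is left. In dimension $1$ a single support is left, which carries at most $2$ minima. In dimension $2$ the three remaining supports form one interval of dimension $1$ and one of dimension $0$, which carry at most $3+2$ minima.
\end{proof}

\begin{theorem}\label{thm1}
Consider any potential \eqref{U} with $N$ variables $x_i$.
\begin{itemize}
\item[(a)] If $\Lambda\succ0$, there are at most $2^N+1$ vacua.
\item[(b)] For arbitrary $\Lambda$, there are at most $3$ vacua if $N=1$, and at most $5\cdot2^{N-2}$ if $N\ge2$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) is Lemma \ref{lem1} for the interval of all subsets. Part (b) follows from Lemma \ref{lem2}. For $N\ge2$ we apply it to the $2^{N-2}$ intervals $[T,T\cup\{1,2\}]$ with $T\cap\{1,2\}=\emptyset$.
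\end{proof}

Section \ref{sec4} shows that these bounds are attained for $N=1$ and $N=2$. An exponential dependence on $N$ cannot be avoided. Without the singlet, $\Lambda\succ0$ makes the potential strictly convex in $x$, and the vacuum is unique. With one singlet there can be $2^{\lfloor N/2\rfloor}$ vacua, as shown in Appendix \ref{appB}.

\subsection{Number of Vacua in a Model with $U(1)_D$ Symmetry}

Theorem \ref{thm1} allows ten vacua for the potential \eqref{V}. The number is in fact smaller, because $\eta$ couples only to $H$.

\begin{theorem}\label{thm2}
For all values of the couplings, the potential \eqref{V} has at most seven vacua, and at most five vacua with $\eta=0$. Each number is attained by a potential with a strictly positive quartic part.
\end{theorem}

\begin{proof}
The examples are given in Section \ref{sec4}. A vacuum with $\eta=0$ is also a vacuum of the restriction of $U$ to $x_4=0$. This restriction has $N=2$, so Theorem \ref{thm1}(b) gives the bound five.

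For the total number, we may assume that the potential is generic, that $\mu_1^2\lambda_-\ne0$, and that it keeps the structure \eqref{Lam} with $q_4=\mu_1^2$ (Appendix \ref{appA}). If $\lambda_1<0$, no local minimum has $x_4>0$, and there are at most five. Let $\lambda_1>0$. Minimization with respect to $x_4$ gives
\begin{equation}\label{x4}
x_4=\frac{1}{2\lambda_1}\max\big(0,\,-\mu_1^2-\lambda_-x_2\big).
\end{equation}
If $\mu_1^2$ and $\lambda_-$ have the same sign, then $x_4$ is always zero or always positive. All supports then lie in one interval of dimension two, and there are again at most five minima.

If the signs are opposite, \eqref{x4} at $x_2=0$ excludes two supports. The other six form an interval $I_2$ of dimension two and an interval $I_1$ of dimension one:
\begin{align}
\text{(A)}\quad&\mu_1^2>0>\lambda_-:& I_2&=[\emptyset,\{1,2\}],& I_1&=[\{2,4\},\{1,2,4\}],\nonumber\\
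\text{(B)}\quad&\mu_1^2<0<\lambda_-:& I_2&=[\{4\},\{1,2,4\}],& I_1&=[\{2\},\{1,2\}].\nonumber
\end{align}

Suppose first that $\Lambda\succ0$, and let $I$ be the interval of all subsets. The minimizer in \eqref{wI} obeys \eqref{x4}, so every type lies in $I_2$ or $I_1$. By (P2) and Lemma \ref{lem1}, $w_I'$ has at most $9+5=14$ zeros. By (P3) it has at most $13$. Hence there are at most seven local minima.

Suppose now that $\Lambda$ is not positive definite, so that the support $\{1,2,4\}$ does not occur. In case (A), Lemma \ref{lem2} gives at most $5+2=7$ minima. In case (B), the remaining supports form the families
\[
[\{2\},\{1,2\}],\qquad [\{4\},\{1,4\}],\qquad \{\{2,4\}\},
\]
which carry at most $3$, $3$ and $2$ minima. A single support carries at most two. A total of eight therefore requires two minima with support $\{2,4\}$, together with a minimum with support $\{2\}$ and one with support $\{4\}$. We show that this is impossible.

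Let the two minima with support $\{2,4\}$ lie at $s_1<s_2$. Since $W_{24}'$ is a cubic, it is negative for $s<s_1$ and positive for $s>s_2$. The polynomials $x_2^{\{2,4\}}$ and $x_4^{\{2,4\}}$ satisfy
\[
\lambda_-\,x_2^{\{2,4\}}(s)+2\lambda_1\,x_4^{\{2,4\}}(s)=-\mu_1^2 ,
\]
with $\lambda_-$ and $\lambda_1$ positive. At least one of them is therefore concave, possibly linear. Call it $X=x_i^{\{2,4\}}$, and let $j$ be the other index. Minimizing \eqref{square} over $x_j$ gives $W_{24}+c\,(x_i-X)^2$, where $c=\det\Lambda_{\{2,4\}}/\Lambda_{jj}>0$. At $x_i=0$ this yields
\begin{equation}
W_{\{j\}}=W_{24}+cX^2,\qquad y_i^{\{j\}}=-2cX .
\end{equation}
By \eqref{nec}, a minimum with support $\{j\}$ at $s_0$ needs $X(s_0)\le0$. The concave function $X$ is positive at $s_1$ and $s_2$, so $s_0\notin[s_1,s_2]$. If $s_0>s_2$, then $X'(s_0)<0$ and
\[
W_{\{j\}}'(s_0)=W_{24}'(s_0)+2cX(s_0)X'(s_0)>0 .
\]
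If $s_0<s_1$, then $X'(s_0)>0$ and the same expression is negative. In neither case is $s_0$ stationary, which is the required contradiction.
\end{proof}

If $\mu_1^2>0$, $\lambda_-\ge0$ and $\lambda_1\ge0$, then $U$ increases strictly with $x_4$. In this inert regime every vacuum has $\eta=0$, and the maximum total number is five.

The potential of \cite{AAD} contains, in addition, the terms $\lambda_{10}|\eta^\dagger H|^2$, $\lambda_{11}x_1x_4$ and $\lambda_{12}s^2x_4$. It also reduces to \eqref{U}, with $\lambda_-=\lambda_2+\min(0,\lambda_{10}-2|\lambda_3|)$. The sharp bound five for $\eta=0$ is unchanged. For the total number, Theorem \ref{thm1} gives ten, or nine if $\Lambda\succ0$.

\section{Benchmark Study}\label{sec4}

In all three examples $\Lambda\succ0$. We write $w(s)$ for the minimum of the potential over $x\ge0$ at fixed $s$. Since the minimizer is unique, each strict local minimum of $w$ gives a vacuum.

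\subsection{Five Degenerate Vacua}

Choose positive scales $v_1,v_2,f$ and set $\xi_i=2x_i/v_i^2$ and $\sigma=s/f$. Benchmark $a$ is
\begin{gather}
U=\tfrac14\lambda_4v_2^4\,F+\mu_1^2x_4+\lambda_1x_4^2,\qquad \lambda_4,\ \lambda_1,\ \mu_1^2>0,\nonumber\\
F=(\xi_1+\xi_2+\sigma^2-1)^2-3\xi_1\xi_2+\xi_1(2\sigma+1)^2+\xi_2(2\sigma-1)^2 .\label{bma}
\end{gather}
Up to a constant, this is of the form \eqref{V}. The quartic part of $F$ is
\[
\xi_1^2-\xi_1\xi_2+\xi_2^2+6\sigma^2(\xi_1+\xi_2)+\sigma^4,
\]
which is strictly positive away from the origin. All vacua have $x_4=0$.

We show that $F\ge0$. At fixed $\sigma$, the minimum of $F$ equals $W_S(\sigma)$ for some $S$ with $\xi^S(\sigma)\ge0$. Applying \eqref{defs} to $F$, we find $q_1(\sigma)=q_2(-\sigma)=2(\sigma^2-1)+(2\sigma+1)^2$ and
\begin{gather}
W_\emptyset=(\sigma^2-1)^2,\qquad W_{12}=\tfrac73\,\sigma^2(2-15\sigma^2),\nonumber\\
W_1(\sigma)=W_2(-\sigma)=-\tfrac14(2\sigma+1)^2\big[q_1(\sigma)+2(\sigma^2-1)\big].
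\end{gather}
For $S=\{1\}$, the condition $\xi_1=-q_1/2\ge0$ forces $|\sigma|<1$. The square bracket is then negative, so $W_1\ge0$, with equality only at $\sigma=-1/2$. The case $S=\{2\}$ is the mirror image. For $S=\{1,2\}$ we have $\xi_{1,2}=1-6\sigma^2\mp4\sigma/3$, and both are nonnegative only if $|\sigma|<1/3$. There $W_{12}\ge0$, with equality only at $\sigma=0$.

Thus $F\ge0$, and it vanishes at exactly five points:
\begin{equation}
(\xi_1,\xi_2,\sigma)=(0,0,-1),\ \ (\tfrac34,0,-\tfrac12),\ \ (1,1,0),\ \ (0,\tfrac34,\tfrac12),\ \ (0,0,1).
\end{equation}
These are five degenerate global minima. They realize all four patterns of electroweak and $U(1)_D$ breaking at once. Five local minima persist under small changes of the couplings, although their depths then split in general.

The third point is the physical vacuum, with VEVs $(v_1,v_2,0)$. Put $\kappa=v_1/v_2$ and $r=f/v_2$. The CP-even mass matrix there is
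\begin{equation}
M_h^2=\lambda_4v_2^2\begin{pmatrix}2/\kappa^2&-1/\kappa&2/(\kappa r)\\-1/\kappa&2&-2/r\\2/(\kappa r)&-2/r&5/r^2\end{pmatrix}.
\end{equation}
For large $\kappa$ and $r$, one eigenstate approaches the SM Higgs boson, with squared mass $2\lambda_4v_2^2$ and mixing angles of order $1/\kappa$ and $1/r$. The other two states are light, and the portal couplings tend to zero. The maximal vacuum structure is therefore compatible with $v_1>v_2\gg|v_3|$, with $v_2=246$ GeV, and with an arbitrarily SM-like Higgs boson at 125 GeV.

\subsection{Seven Vacua}

In an arbitrary mass unit, benchmark $b$ is
\begin{align}
U={}&\tfrac14s^4+\tfrac{40}{3}s^3+\tfrac{799}{4}s^2+\tfrac14(x_2-s^2+361)^2\nonumber\\
&+\tfrac1{12}x_4^2-\tfrac16x_4(x_2-80)+x_1^2-80x_1(s-10).\label{bmb}
\end{align}
Up to a constant, this is the reduced form of \eqref{V} with $\lambda_8=\lambda_9=\mu_6=0$ and
\begin{gather*}
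(\lambda_1,\lambda_-,\lambda_4,\lambda_5,\lambda_6,\lambda_7)=(\tfrac1{12},-\tfrac16,\tfrac14,2,1,-1),\\
(\mu_1^2,\mu_2^2,\mu_3^2,\mu_5^2)=(\tfrac{40}3,-\tfrac{361}2,\tfrac{77}2,-800),\qquad(\mu_4,\mu_7)=(40,-80\sqrt2).
\end{gather*}
An overall positive factor can make the quartic couplings as small as desired. The quartic part is
\[
x_1^2+\tfrac1{12}(x_4-x_2)^2+\tfrac16\big(x_2-\tfrac32s^2\big)^2+\tfrac18s^4 ,
\]
which is strictly positive away from the origin. Setting $s=0$ in it shows that $\Lambda\succ0$.

Write $u_+=\max(u,0)$. At fixed $s$ the minimizer is
\begin{equation}
x_1=40(s-10)_+,\qquad x_2=(s^2-361)_++\tfrac12(s^2-441)_+,\qquad x_4=\tfrac32(s^2-441)_+ ,
\end{equation}
and
\begin{equation}\label{wb}
w'(s)=s\big[(s+20)^2-\tfrac12\big]-3200(s-10)_+-s(361-s^2)_+-\tfrac12s\,(s^2-441)_+ .
\end{equation}
Table \ref{tab2} lists seven disjoint intervals on which $w'$ passes from negative to positive values. On each of them $w$ is a single nonconstant polynomial, so each contains a vacuum. The inequalities in the table are strict, so seven vacua occur on an open set of couplings. This completes the proof of Theorem \ref{thm2}.

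\begin{table}[ht]
\centering
\begin{tabular}{crrl}
\hline\hline
Interval of $s$ & $w'$ at left end & $w'$ at right end & Nonzero multiplets\\
\hline
$(-100,-22)$ & $-162000$ & $396$ & $H,\ \eta$\\
$(-21,-20)$ & $-21/2$ & $10$ & $H$\\
$(-19,-10)$ & $-19/2$ & $1615$ & none\\
$(-1,1)$ & $-1/2$ & $161/2$ & none\\
$(18,19)$ & $-283$ & $179/2$ & $\Phi'$\\
$(20,21)$ & $-10$ & $181/2$ & $\Phi',\ H$\\
$(22,30)$ & $-76$ & $4100$ & $\Phi',\ H,\ \eta$\\
\hline\hline
\end{tabular}
\caption{The seven vacua of benchmark $b$. The entries are exact values of Eq.~\eqref{wb}.}
\label{tab2}
\end{table}

\subsection{Three Vacua in the Real Singlet Extension}

Section 2.2.3 of \cite{EKR} states that, in the SM with a real singlet, two local minima with $H\ne0$ exclude any local minimum with $H=0$. This rule would shorten the proofs above, but it does not hold in general. Benchmark $c$ is
\begin{equation}
U=(s^2-1)^2+400\,\big[x_2-(s-2)(s-3)\big]^2 ,
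\end{equation}
which belongs to the class studied there and has a strictly positive quartic part. It has two global minima with $H\neq0$, at $(x_2,s)=(2,1)$ and $(12,-1)$. For $2\le s\le3$ the minimizer is $x_2=0$, and
\[
w'(s)=4s(s^2-1)+800(s-2)(s-3)(2s-5).
\]
Since $w'(11/4)=-45/16$ and $w'(3)=96$, there is a third vacuum, with $H=0$ and $11/4<s<3$.

The argument of \cite{EKR} takes the symmetric minimum to be the lowest point on the axis $H=0$. In benchmark $c$ that point has $s<2$ and is unstable in the $H$ direction. The maximum of three minima found in \cite{EKR} is nevertheless correct, by Theorem \ref{thm1}(b).

\section{Summary and Outlook}\label{sec5}

We have obtained the exact vacuum conditions of the $U(1)_D$ model and determined the largest possible number of its vacua. This number is seven, and it is five for vacua that preserve $\mathbb Z_2$. The five can be degenerate, even when the Higgs boson is arbitrarily SM-like. The same parity argument gives the bound $2^N+1$ for $N$ multiplets with a positive definite quartic matrix. Leading thermal corrections proportional to $T^2$ preserve the form \eqref{U} and the structure used in Theorem \ref{thm2}. In that approximation, our bounds also limit the number of phases at every temperature.

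The results concern the tree-level potential without the heavy doublets. The examples use both signs of the squared-mass parameters, and we have not fitted them to dark matter or collider data. We also do not know whether $2^N+1$ is attained for $N\ge3$. In particular, for the larger potential of \cite{AAD} we have shown only that the maximal total number lies between seven and ten. Closing this gap and computing the tunneling rates between the vacua are natural next steps.

\appendix

\section{Properties of the Reduced Potential}\label{appA}

\paragraph{Reduction to generic potentials.}
Suppose that $U$ has $M$ vacua. Around them choose disjoint closed balls, intersected with the domain $x\ge0$, such that $U$ is larger on each bounding sphere than at its center. These inequalities survive a small change of the coefficients. The perturbed potential then attains its minimum over each ball away from the sphere, so it has at least $M$ local minima.

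The perturbed potential can be made generic in three steps. Adding $\epsilon_1$ to the diagonal of $\Lambda$ gives (G1), except for finitely many $\epsilon_1$. Adding $\epsilon_2s^4$ to $p$ then gives (G2), except for finitely many $\epsilon_2$. Finally, adding $\epsilon_3s$ to $p$ shifts every $W_S'$ by $\epsilon_3$ and leaves $B$ unchanged. This gives (G3), except for finitely many $\epsilon_3$.

For small $\epsilon_i$ these steps preserve $\Lambda\succ0$ when it holds. They also preserve $\Lambda_{14}=0$ and the constancy of $q_4$. In Theorem \ref{thm2} we first shift $\mu_1^2$ and $\lambda_-$ slightly if they vanish. The linear term in $p$ is harmless, because none of our upper bounds uses its absence.

\paragraph{Proof of (P1).}
The function minimized in \eqref{wI} is strictly convex and grows quadratically, so the minimizer exists and is unique. If $s$ has type $S$, then $\partial U/\partial x_i=0$ for $i\in S$, so $x(s)=x^S(s)$. Conversely, by convexity, $x^S(s)$ with $S\in I$ is the minimizer exactly when
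\begin{equation}\label{KKT}
x_i^S(s)\ge0\quad(i\in S\setminus T),\qquad y_j^S(s)\ge0\quad(j\in R\setminus S).
\end{equation}
These signs are constant on each component of $\mathbb R\setminus B$. On each component, therefore, $x(s)=x^S(s)$ and $w_I=W_S$ for one fixed $S$.

The conditions \eqref{KKT} are closed. At a point of $B$, both one-sided limits of $x(s)$ are thus minimizers, and they coincide by uniqueness. Hence $x(s)$ is continuous. Since $\partial U/\partial x_i$ vanishes at $x^S$ for $i\in S$, we have $W_S'(s)=\partial_sU(x^S(s),s)$. It follows that
\begin{equation}\label{env}
w_I'(s)=\partial_sU(x(s),s)
\end{equation}
outside $B$. The right-hand side is continuous, so $w_I$ is continuously differentiable and \eqref{env} holds everywhere.

\paragraph{Proof of (P2).}
If $S\in I'\subseteq I$, the conditions \eqref{KKT} for $I'$ are a subset of those for $I$. The two problems therefore have the same minimizer at $s$, and \eqref{env} gives the claim.

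\paragraph{Proof of (P3).}
By (P1) and (G3), the zeros of $w_I'$ are finite in number, lie outside $B$ and are simple. Each is therefore a sign change. For $s\neq0$, substitute $x=s^2z$ in \eqref{wI}:
\begin{equation}
\frac{w_I(s)}{s^4}=\frac{p(s)}{s^4}+\min_z\Big[z^T\Lambda z+\sum_i\frac{q_i(s)}{s^2}\,z_i\Big].
\end{equation}
The minimum is taken over a cone that does not depend on $s$. Because $\Lambda_R\succ0$, it is a continuous function of the coefficients $q_i(s)/s^2$. These coefficients and $p(s)/s^4$ have the same limits at $s\to+\infty$ and $s\to-\infty$. Hence so does $w_I(s)/s^4$.

On each of the two unbounded ends, $w_I$ is a polynomial of degree exactly four, by (G2). The two leading coefficients are thus equal and nonzero. Consequently $w_I'$ has opposite signs at $+\infty$ and $-\infty$, and its number of zeros is odd.

\paragraph{Proof of (P4).}
Let $(x,s)$ be a local minimum of $U$ with support in $I$. Since $x_i>0$ for $i\in T$, it is also a local minimum on the domain used in \eqref{wI}. Convexity gives $x=x(s)$, so $s$ determines $x$. By the continuity of the minimizer, $w_I(s')=U(x(s'),s')\ge U(x,s)=w_I(s)$ for all $s'$ near $s$.

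\section{Exponentially Many Vacua}\label{appB}

We adapt the folding construction behind the sawtooth functions of \cite{Yarotsky}. Related exponential examples are known in parametric quadratic programming \cite{Gartner}.

Let $N=2n$, and call the nonnegative variables $a_j,b_j$ for $j=1,\dots,n$. Put $z_0=s$ and $z_j=a_j+b_j$, and take
\begin{equation}
U=\sum_{j=1}^n4(n+1-j)\,a_jb_j+K\sum_{j=1}^n\big(a_j-b_j-z_{j-1}+2^{-j}\big)^2+\big(z_n-2^{-n-1}\big)^2 ,
\end{equation}
with $K>0$. This potential has the form \eqref{U} and is nonnegative. At a zero we have $a_jb_j=0$, hence $z_j=|z_{j-1}-2^{-j}|$, together with $z_n=2^{-n-1}$. If $0<z_j<2^{-j}$, both choices $z_{j-1}=2^{-j}\pm z_j$ lie in $(0,2^{-j+1})$, and each choice fixes $a_j$ and $b_j$. Working down from $j=n$, we find exactly $2^n$ zeros. All of them are vacua.

It remains to check that $\Lambda\succ0$. We have $x^T\Lambda x=Q_0+KQ_1$, where
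\[
Q_0=\sum_j4(n+1-j)\,a_jb_j+z_n^2,\qquad Q_1=\sum_j(a_j-b_j-z_{j-1})^2 ,
\]
and $z_0$ is now set to zero. On the kernel of $Q_1$ we have $4a_jb_j=z_j^2-z_{j-1}^2$, so that $Q_0=z_n^2+\sum_{j=1}^nz_j^2$. This vanishes only if all $z_j=0$, and then all $a_j=b_j=0$. Thus $Q_0$ is positive definite on the kernel of $Q_1\ge0$. By compactness of the unit sphere, $Q_0+KQ_1$ is positive definite for large $K$. For odd $N$, we add one more variable with the potential $x^2+x$.

\end{document}
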